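# Sharp time regularity and the Hamilton–Jacobi limit for selection–mutation equations with asymmetric reproduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Perthame, Strugarek and Taing proved uniform BV bounds for sexual populations with asymmetric reproduction and trait-independent mortality. They left open trait-dependent mortality, the time compactness of the coefficients, and convergence to the Hamilton–Jacobi equation. We show that the BV bound is false for trait-dependent mortality. We replace it by a sharp uniform $B^{1/2}_{2,\infty}$ bound, valid for additive mortality and definite mating kernels, and show that compactness can fail without either hypothesis. We also prove convergence to the Hamilton–Jacobi equation, with averaged coefficients when these hypotheses are dropped, and show that the limit problem can have several solutions.

## 1. Introduction

### The model

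For $x\in\mathbb R^d$ and $0<\varepsilon\le1$, consider

$$
\varepsilon\partial_t n_\varepsilon(t,x)=\iint K(x,y)\,n_\varepsilon(t,x-\varepsilon z)\,G(y,dz)\,q_\varepsilon(t,dy)-R(x,\rho_\varepsilon(t))\,n_\varepsilon(t,x),\tag{1}
$$

where $\rho_\varepsilon=\int n_\varepsilon\,dx$ and $q_\varepsilon=n_\varepsilon/\rho_\varepsilon$. We write
$$
\langle\varphi,\mu\rangle=\int\varphi\,d\mu,\qquad K\mu(x)=\int K(x,y)\,\mu(dy),\qquad k_\varepsilon=Kq_\varepsilon,\qquad u_\varepsilon=\varepsilon\ln n_\varepsilon .
$$

Equation (1) contains both models of [PST, Section 5]. Asymmetric trait heredity is the case where $G$ does not depend on $y$. Asymmetric fecundity is the case $K(x,y)=B(y)$. The mutation-free models of [PST] correspond to $G=\delta_0$.

We assume throughout:

* $K$ is continuous, $L$-Lipschitz in $x$, and $0<K\le\bar K$.
* $G(y,\cdot)$ is a probability measure, weakly continuous in $y$, and $\Gamma(a):=\sup_y\int e^{a|z|}G(y,dz)<\infty$ for all $a$.
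* $R\ge0$ is $L$-Lipschitz on $\mathbb R^d\times[0,\rho_M]$, and $R(\cdot,\rho_M)\ge\bar K$.
* $n_\varepsilon(0)\ge0$ has a finite second moment, and $0<\rho_0\le\rho_\varepsilon(0)\le\rho_M$.

Picard iteration on Duhamel's formula gives a unique global solution, with $0<\rho_\varepsilon\le\rho_M$. It is continuous in time in $L^1((1+|x|^2)dx)$ and $C^1$ in $L^1((1+|x|)dx)$.

### Previous results

For $d=1$, $G=\delta_0$, $K=K_0(x-y)$ with $K_0$ even, and $R=\nu\rho$, [PST, Theorem 1] gives, under a non-extinction condition, a uniform BV bound on $\rho_\varepsilon$ and the estimate $\iint n_\varepsilon(k_\varepsilon-R)^2=O(\varepsilon)$. Propositions 1 and 2 there add mutations, still with $R=\nu\rho$. The only BV result with trait-dependent $R$, their Corollary 1, requires the birth operator to be $O(\varepsilon)$-close in $L^1$ to clonal reproduction, uniformly over all densities.

Theorem 3 of [PST] gives local Lipschitz bounds on $u_\varepsilon$. For asymmetric heredity it assumes the a priori condition
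$$
\lambda k_\varepsilon\exp\big(|\partial_xk_\varepsilon|/(\lambda k_\varepsilon)\big)\le C_\lambda .\tag{2}
$$
It does not show that the limit solves an equation. The authors list as open this convergence, the time compactness of the coefficients, the variation of $\rho_\varepsilon$ for general $R$, uniqueness, and conditions for Dirac concentration. To our knowledge these questions have remained open.

More is known for asexual models, following [DJMP].

* With one competition variable, BV bounds and convergence are proved in [PB, BMP], and uniqueness in [CL].
* Champagnat and Jabin [CJ] prove strong convergence for a chemostat with finitely many resources. They use that each closed set of traits carries a unique stable equilibrium. This fails for assortative mating, which is multistable.
* Champagnat and Henry [CH] treat several resources and Laplacian mutations. They obtain a variational formula with Young-measure coefficients.

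### New results

We use two structural hypotheses.

**(S)** $R(x,\rho)=R_0(x)+R_1(\rho)$, where $R_0\ge0$, $R_1\in C^1$, $R_1(0)=0$, and $R_1'>0$ on $(0,\rho_M]$.

**(D)** $K=c+\sigma P$, where $c\in\mathbb R$, $\sigma=\pm1$, and $P$ is symmetric and positive semidefinite. That is, $\|\mu\|_P^2:=\iint P\,d\mu\,d\mu\ge0$ for all finite signed measures $\mu$.

With $\sigma=1$, this is the structure used in [PST, Theorem 2] for local stability without mutations. Examples of (D) are $e^{-|x-y|^2}$, $e^{-|x-y|}$, $B(x)B(y)$, and the disassortative kernel $2-e^{-|x-y|^2}$.

**Theorem A (time regularity).** Assume (S), (D) and $\sup_\varepsilon\langle R_0,q_\varepsilon(0)\rangle<\infty$. Let $T>0$. The constants below are independent of $\varepsilon,h\in(0,1]$.

1. We have
$$\int_0^T\|k_\varepsilon(t+h)-k_\varepsilon(t)\|_\infty^2\,dt\le Ch.$$
2. If $\rho_\varepsilon\ge\rho_m>0$ on $[0,T+1]$, then
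$$\int_0^T|\rho_\varepsilon(t+h)-\rho_\varepsilon(t)|^2dt\le Ch,\qquad \int_0^T\!\!\int n_\varepsilon\big(k_\varepsilon-R(x,\rho_\varepsilon)\big)^2dx\,dt\le C\varepsilon .$$
3. Even without a lower bound on $\rho_\varepsilon$, every sequence $\varepsilon\to0$ has a subsequence along which $\rho_\varepsilon$ converges in $L^1_{\rm loc}[0,\infty)$, and $k_\varepsilon(t,\cdot)$ converges locally uniformly for every $t$ outside a countable set.

For the Hamilton–Jacobi limit we take initial data as in [PST]:

**(W)** The functions $u_\varepsilon(0,\cdot)$ are uniformly Lipschitz, and $u_\varepsilon(0,x)\le C-A|x|$ with $A>0$.

We use the standard notion of viscosity solution for Hamiltonians measurable in time [I, LP]. A continuous $u$ is a *subsolution* of $\partial_tu=H(t,x,\nabla u)$ if the following holds. Let $\varphi\in C^1$ and $b\in L^1_{\rm loc}$, and suppose that $u-\varphi-\int_0^tb$ has a local maximum at $(t_0,x_0)$ with $t_0>0$. Put $p_0=\nabla\varphi(t_0,x_0)$. Then $\partial_t\varphi(t_0,x_0)\le g(t_0,x_0,p_0)$ for every continuous $g$ such that $H-b\le g$ near $(t_0,x_0,p_0)$, a.e. in $t$. Supersolutions are defined symmetrically.

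**Theorem B (Hamilton–Jacobi limit).** Assume (W). None of (S), (D), (2) is required. Then the $u_\varepsilon$ are locally bounded and locally Lipschitz on $[0,\infty)\times\mathbb R^d$, uniformly in $\varepsilon$.

Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon\to u$ locally uniformly and, narrowly on bounded time intervals,
$$q_\varepsilon(t,dx)\,dt\to q(t,dx)\,dt,\qquad \delta_{\rho_\varepsilon(t)}(ds)\,dt\to\nu_t(ds)\,dt.$$
The limit $u$ is a viscosity solution of $\partial_tu=H(t,x,\nabla u)$, where
$$
H(t,x,p)=\iint K(x,y)e^{-p\cdot z}G(y,dz)\,q(t,dy)-\int R(x,s)\,\nu_t(ds).
$$
Moreover $w(t):=\max_xu(t,x)=\lim\varepsilon\ln\rho_\varepsilon(t)\le0$, and for a.e. $t$,
$$
\operatorname{supp}q(t)\subset\{u(t,\cdot)=w(t)\}\subset\{H(t,\cdot,0)=w'(t)\}.\tag{3}
$$
In particular, $w\equiv0$ if $\rho_\varepsilon$ is bounded away from zero.

**Corollary C.** Assume (S), (D) and (W). Along a subsequence, $\rho_\varepsilon\to\rho$ in $L^1_{\rm loc}$, $n_\varepsilon\rightharpoonup n=\rho q$, and $u$ is a viscosity solution of
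$$
\partial_tu=\iint K(x,y)e^{-z\cdot\nabla u}G(y,dz)\,q(t,dy)-R(x,\rho(t)),\qquad u\le0.\tag{4}
$$
For a.e. $t$,
$$
\operatorname{supp}n(t)\subset\{u(t,\cdot)=0\}\cap\{Kq(t)=R(\cdot,\rho(t))\}.\tag{5}
$$
Suppose in addition that $d=1$, $K$ is a Gaussian function of $x-y$, and $R_0$ is real analytic and either constant or unbounded. Then $q(t)$ is a finite sum of Dirac masses for a.e. $t$.

**Theorem D (sharpness).** Let $d=1$. In (a), (c) and (d), let $G$ be any admissible law independent of $y$, for instance a Gaussian or $\delta_0$. There are examples with smooth coefficients, $\partial_\rho R>0$, and $\rho_\varepsilon$ bounded away from zero on the time interval considered, with the following properties.

**(a) The BV bound fails.** Here $K=100+\cos(x-y)$ and $R=R_0(x)+\rho$, so (S) and (D) hold. For one fixed datum in $C_c^\infty$, we have $\int_0^T|\dot\rho_\varepsilon|\,dt\to\infty$ for every $T>0$. Also, $Ch$ in Theorem A(2) cannot be replaced by $o(h)$.

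**(b) (D) cannot be dropped.** Here (S) holds, $G=\delta_0$, and no subsequence of $\rho_\varepsilon$ converges in $L^1(0,1)$. The kernel may be taken symmetric, or of the form $B(y)$.

**(c) (S) cannot be dropped.** Here (D) holds. For each $T$ there are data satisfying (W) such that $\rho_\varepsilon(t)=\rho_*(t/\varepsilon)+o(1)$ on $[0,T]$, with $\rho_*$ periodic and nonconstant. Thus $\nu_t$ in Theorem B need not be a Dirac mass.

**(d) Uniqueness fails.** Here (S), (D) and (W) hold. Two families of data with the same mass and the same limit $u(0,\cdot)$ produce solutions of (4)–(5) with different $u$ and different $\rho$.

The main new tool is the two-time inequality (11) below. Combining an entropy-type quantity with mean fitness goes back to Losert and Akin [LA] for finitely many types. Passing to the limit under weak convergence in time follows an idea of Barles [B]; compare also [CH].

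## 2. Proof of Theorem A

We drop the index $\varepsilon$ until Step 6. Constants may depend on $T$.

### Step 1. An almost monotone quantity

Define the signed measure $E(t)$ by
$$
\langle\varphi,E\rangle=\iiint\big[\varphi(x+\varepsilon z)K(x+\varepsilon z,y)-\varphi(x)K(x,y)\big]G(y,dz)\,q(dy)\,q(dx).\tag{6}
$$
Its total variation is at most $2\bar K$, and
$$
|\langle\varphi,E\rangle|\le C\varepsilon\big(\operatorname{Lip}\varphi+\langle|\varphi|,q\rangle\big).\tag{7}
$$
Put
$$\Lambda=\langle k-R_0,q\rangle,\qquad\lambda=\Lambda+\langle1,E\rangle,\qquad f=k-R_0-\lambda.$$
By (S), equation (1) becomes
$$
\varepsilon\partial_tq=fq+E,\qquad\varepsilon\dot\rho=\rho\,(\lambda-R_1(\rho)).\tag{8}
$$
The function $f$ is $2L$-Lipschitz in $x$. By (7), $\lambda=\Lambda+O(\varepsilon)$ and $\langle f,q\rangle=O(\varepsilon)$.

Let $J=\frac12\langle Kq,q\rangle-\langle R_0,q\rangle$, the functional used in [PST], and let $D=\langle f^2,q\rangle$. Since $K$ is symmetric and $\partial_tq$ has zero mass,
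$$
\dot J=\langle f,\partial_tq\rangle\ge\frac D\varepsilon-C(1+\sqrt D)\ge\frac D{2\varepsilon}-C_0 .
$$
So $\Phi(t):=J(t)+C_0t$ is nondecreasing. Also $J\le\bar K/2$ and $J(0)\ge-C$. Hence, on any bounded time interval,
$$
|\Phi|+|\lambda|\le C,\qquad\int|\dot J|\,dt\le C,\qquad\int D\,dt\le C\varepsilon.\tag{9}
$$

### Step 2. The present population tested against fitness at other times

**Lemma 1.** For $s,t\ge0$, in either order, with $h=|t-s|\le1$,
$$
\int_t^s\langle f(\tau),q(t)\rangle\,d\tau\le Ch(h+\varepsilon).
$$

*Proof.* For $\tau$ between $s$ and $t$, set
$$\varphi(\tau,x)=\exp\Big(\frac1\varepsilon\int_\tau^sf(\theta,x)\,d\theta\Big).$$
Suppose first that $\varphi$ is bounded. Since $\varepsilon\partial_\tau\varphi=-f\varphi$, equation (8) gives $\varepsilon\frac d{d\tau}\langle\varphi,q\rangle=\langle\varphi,E\rangle$. Moreover,
$$
\Big|\frac{\varphi(\tau,x+\varepsilon z)}{\varphi(\tau,x)}-1\Big|\le e^{2Lh|z|}-1\le he^{2L|z|}.
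$$
By (6), $|\langle\varphi,E\rangle|\le C(h+\varepsilon)\langle\varphi,q\rangle$. Since $\langle\varphi(s),q(s)\rangle=1$, we get
$$\varepsilon\ln\langle\varphi(t),q(t)\rangle\le Ch(h+\varepsilon).$$
Jensen's inequality gives the claim.

The function $\varphi$ can be unbounded only if $s<t$. In that case, replace $R_0$ by $\min(R_0,N)$ in its definition. This adds the nonpositive term $-\langle(R_0-N)_+\varphi,q\rangle$ to $\varepsilon\frac d{d\tau}\langle\varphi,q\rangle$. Only the upper bound on this derivative is used when $s<t$, so the argument applies. Then let $N\to\infty$. ∎

### Step 3. The two-time inequality

Since $J$ is quadratic and $\langle f(\tau),q(\tau)\rangle=O(\varepsilon)$, hypothesis (D) gives
$$
\frac\sigma2\|q(t)-q(\tau)\|_P^2=J(t)-J(\tau)-\langle f(\tau),q(t)\rangle+O(\varepsilon).\tag{10}
$$
If $\sigma=1$, integrate (10) over $\tau\in[t-h,t]$ and apply Lemma 1 with $s=t-h$. If $\sigma=-1$, multiply (10) by $-1$, integrate over $[t,t+h]$, and apply Lemma 1 with $s=t+h$. In both cases, provided $t-\sigma h\ge0$,
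$$
\frac1h\int_0^h\|q(t)-q(t-\sigma\theta)\|_P^2\,d\theta\le2\,|\Phi(t)-\Phi(t-\sigma h)|+C(h+\varepsilon).\tag{11}
$$

### Step 4. Proof of part 1

If $\mu$ has zero mass, the Cauchy–Schwarz inequality for $P$ gives
$$
|K\mu(x)|=|P\mu(x)|\le P(x,x)^{1/2}\|\mu\|_P\le C\|\mu\|_P.\tag{12}
$$
It therefore suffices to prove
$$
\int_0^T\|q(t+h)-q(t)\|_P^2\,dt\le Ch.\tag{13}
$$

*Case $h\ge\varepsilon$.* Put $\Omega(\theta)=\int_0^{T+1}\|q(t+\theta)-q(t)\|_P^2\,dt$. Integrate (11) over $t\in[h,T+2]$. Because $\Phi$ is monotone and bounded, the right side contributes at most $Ch$. The omitted times $t<h$ contribute at most $Ch$ to $\Omega$, because $\|q\|_P$ is bounded. Thus
$$\frac1h\int_0^h\Omega(\theta)\,d\theta\le Ch.$$
For every $\theta\in[0,h]$, the left side of (13) is at most $2\Omega(\theta)+2\Omega(h-\theta)$. Averaging in $\theta$ gives (13).

*Case $h<\varepsilon$.* We have $\|fq\|_P^2\le CD$. The function $PE$ is bounded and Lipschitz uniformly in $\varepsilon$, so (7) gives $\|E\|_P^2=\langle PE,E\rangle\le C\varepsilon$. By (8) and (9),
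$$
\int_0^{T+1}\|\partial_tq\|_P^2\,dt\le C/\varepsilon.\tag{14}
$$
The left side of (13) is therefore at most $Ch^2/\varepsilon\le Ch$.

### Step 5. Proof of part 2

Since $\Lambda=J+\frac12\langle Kq,q\rangle$, estimates (9), (12) and (13) give
$$
\int_0^T|\Lambda(t+h)-\Lambda(t)|^2dt\le Ch,\qquad|\dot\Lambda|\le|\dot J|+C\|\partial_tq\|_P.\tag{15}
$$
The bounded function $e=\Lambda-R_1(\rho)$ satisfies
$$
\dot e=\dot\Lambda-\frac a\varepsilon e+O(1),\qquad a=\rho R_1'(\rho)\ge a_0>0.\tag{16}
$$
Multiplying by $e$ and using Young's inequality,
$$
\frac12\frac d{dt}e^2+\frac{a_0}{2\varepsilon}e^2\le C\big(1+|\dot J|+\varepsilon\|\partial_tq\|_P^2\big).
$$
By (9) and (14), $\int_0^{T+1}e^2\,dt\le C\varepsilon$.

For $h\ge\varepsilon$, this and (15) give the translation estimate for $R_1(\rho)$, hence for $\rho$. For $h<\varepsilon$, use instead
$$\int_0^{T+1}\dot\rho^2\,dt\le C\varepsilon^{-2}\int_0^{T+1}(e^2+\varepsilon^2)\,dt\le C/\varepsilon.$$
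Finally, $k-R=f+e+O(\varepsilon)$, so (9) and the bound on $\int e^2$ give the second estimate of part 2.

### Step 6. Proof of part 3

By Helly's theorem we may assume that $\Phi_\varepsilon$ converges pointwise to a monotone function $\Phi$. Then $J_\varepsilon$ also converges pointwise.

Let $\psi_\varepsilon(t)$ be either $\langle Kq_\varepsilon(t),q_\varepsilon(t)\rangle$ or $k_\varepsilon(t,x)$ with $x\in\mathbb Q^d$. After a diagonal extraction, all these sequences converge weak-$*$ in $L^\infty$. Their averages over fixed intervals therefore converge. By (11) and (12),
$$
\limsup_{\varepsilon}\psi_\varepsilon(t)-\liminf_\varepsilon\psi_\varepsilon(t)\le C\big(|\Phi(t)-\Phi(t-\sigma h)|+h\big)^{1/2}.
$$
Letting $h\to0$ shows that $\psi_\varepsilon(t)$ converges at every continuity point $t>0$ of $\Phi$. The $k_\varepsilon(t,\cdot)$ are uniformly Lipschitz, so they converge locally uniformly at these times. It also follows that $\lambda_\varepsilon$ converges a.e., and locally boundedly, to some function $\lambda$.

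Next let $w_\varepsilon=\varepsilon\ln\rho_\varepsilon$. We have $w_\varepsilon(0)\to0$, and $\dot w_\varepsilon=\lambda_\varepsilon-R_1(\rho_\varepsilon)$ is locally bounded. So we may assume $w_\varepsilon\to w\le0$ locally uniformly. On $\{w<0\}$ we have $\rho_\varepsilon\to0$.

On $Z=\{w=0\}\cap[0,T]$ we have $\dot w=0$ a.e., so $R_1(\rho_\varepsilon)\rightharpoonup\lambda$ weak-$*$ on $Z$. In particular $\rho:=R_1^{-1}(\lambda)$ is defined a.e. on $Z$. The bounded functions $\rho_\varepsilon(\lambda_\varepsilon-R_1(\rho_\varepsilon))=\varepsilon\dot\rho_\varepsilon$ tend to zero in distributions, hence weak-$*$. Together with $\lambda_\varepsilon\to\lambda$ in $L^1(0,T)$, these facts give
$$
\int_Z(\rho_\varepsilon-\rho)\big(R_1(\rho_\varepsilon)-R_1(\rho)\big)\,dt\to0.
$$
Since $R_1$ is continuous and strictly increasing, $\rho_\varepsilon\to\rho$ in measure on $Z$. Boundedness gives convergence in $L^1$. ∎

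**Remark 1 (the BV case).** If $R_0=0$, then $\Lambda=2J$. When $\rho\ge\rho_m$, multiplying (16) by $\operatorname{sign}e$ gives $\int|e|\le C\varepsilon$, hence $\int|\dot\rho|\le C$. This uses symmetry of $K$ but not (D), and recovers the BV bound of [PST] for symmetric Lipschitz kernels.

**Remark 2 (non-extinction).** By (8), the lower bound in part 2 holds if $\inf K>\sup R_0$.

A second criterion allows Gaussian $K$. Suppose that each $G(y,\cdot)$ is centred, that $K$ and $R_0$ have bounded second derivatives in $x$, and that $J(0)\ge j_0>0$. Taylor expansion in (6) gives $|\langle f,E\rangle|\le C\varepsilon^2(1+\sqrt D)$, so $\dot J\ge-C\varepsilon$. Since $\Lambda\ge2J$, we get $\lambda\ge j_0$ on $[0,T+1]$ for small $\varepsilon$. Then (8) bounds $\rho$ away from zero.

## 3. Proofs of Theorem B and Corollary C

### Step 1. Comparison and first bounds

Fix $T$. Put $r_\varepsilon(t,x)=R(x,\rho_\varepsilon(t))$ and
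$$
\mathcal LN=\varepsilon\partial_tN-\iint K(x,y)N(t,x-\varepsilon z)\,G(y,dz)\,q_\varepsilon(t,dy)+r_\varepsilon N.
$$
Duhamel iteration for the linear equation $\mathcal Ln_\varepsilon=0$ shows that $n_\varepsilon$ is positive, bounded and continuous on $[0,T]\times\mathbb R^d$, and $C^1$ in $t$.

If $N$ is bounded, $\mathcal LN\ge0$ and $N(0)\ge n_\varepsilon(0)$, then $N\ge n_\varepsilon$. Indeed, since $r_\varepsilon\ge0$, the function $Y(t)=\sup_x(n_\varepsilon-N)_+$ satisfies $Y(t)\le(\bar K/\varepsilon)\int_0^tY$.

Comparison with $\exp\big((C-A|x|+\bar K\Gamma(A)t)/\varepsilon\big)$ bounds $u_\varepsilon$ above. By (W), a fixed ball carries initial mass at least $\rho_0/2$, so $u_\varepsilon(0,0)\ge-C$. Also $\partial_tu_\varepsilon\ge-r_\varepsilon$. Hence, on $[0,T]$,
$$
-C(1+|x|)\le u_\varepsilon\le C-A|x|,\qquad\rho_\varepsilon\ge e^{-C/\varepsilon},\qquad q_\varepsilon\le e^{(C-A|x|)/\varepsilon}.\tag{17}
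$$
In particular, the measures $q_\varepsilon(t)$ are uniformly tight.

### Step 2. Lipschitz bounds

Fix $\xi\in\mathbb R^d$ with $\theta:=|\xi|\in(0,\frac12]$. Set
$$V(t,x)=n_\varepsilon(t,x+\xi)^{1-\theta},\qquad X=\frac{n_\varepsilon(t,x+\xi-\varepsilon z)}{n_\varepsilon(t,x+\xi)},$$
and write $\kappa=K(x,y)$ and $\kappa'=K(x+\xi,y)$. Since $r_\varepsilon(t,x)-(1-\theta)r_\varepsilon(t,x+\xi)\ge-L\theta$,
$$
-\frac{\mathcal LV}V\le L\theta+\iint\big[\kappa X^{1-\theta}-(1-\theta)\kappa'X\big]G(y,dz)\,q_\varepsilon(dy).
$$
The weighted arithmetic–geometric mean inequality and $|\kappa-\kappa'|\le L\theta$ bound the bracket in two ways:
$$
[\,\cdots]\le\theta\kappa'(\kappa/\kappa')^{1/\theta}\le\theta\bar Ke^{L/\kappa'},\qquad[\,\cdots]\le\theta\bar K+L\theta X^{1-\theta}.
$$
Use the first bound when $|x|,|y|\le\ell$, where $\kappa'$ is bounded away from zero, and the second otherwise. This gives
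$$
\mathcal LV\ge-C_\ell\theta V-L\theta\iint\mathbf 1_{\{\max(|x|,|y|)>\ell\}}V(t,x-\varepsilon z)\,G(y,dz)\,q_\varepsilon(dy).
$$
By (17),
$$V(t,x-\varepsilon z)\le e^{A|z|}e^{(C-A|x|/2)/\varepsilon},\qquad q_\varepsilon(\{|y|>\ell\})\le Ce^{(C-A\ell/2)/\varepsilon}.$$
Given $m>0$, we can therefore choose $\ell$, independently of $\varepsilon$ and $\xi$, so that
$$\mathcal LV\ge-C_\ell\theta V-\theta e^{-m/\varepsilon}\quad\text{on }[0,T]\times\mathbb R^d.$$

The function $W(t)=(\theta t/\varepsilon)e^{(\bar Kt-m)/\varepsilon}$ satisfies $\mathcal LW\ge\theta e^{-m/\varepsilon}$. By (W), $u_\varepsilon(0,x)\le(1-\theta)u_\varepsilon(0,x+\xi)+C\theta$. For large $C'$, comparison thus gives
$$n_\varepsilon\le e^{C'\theta(1+t)/\varepsilon}(V+W).$$

On any given ball, (17) gives $V\ge e^{-m_0/\varepsilon}$ for some $m_0>0$. Choose $m=m_0+\bar KT$. Then $W\le(\theta T/\varepsilon)V$ on that ball, and so
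$$
u_\varepsilon(t,x)\le(1-\theta)u_\varepsilon(t,x+\xi)+C'\theta(1+T)+\theta T.
$$
Since $u_\varepsilon$ is locally bounded, this is a uniform local Lipschitz bound in $x$.

For $x$ in a compact set and all $z$, it follows that
$$
\frac{u_\varepsilon(t,x-\varepsilon z)-u_\varepsilon(t,x)}\varepsilon\le C|z|.\tag{18}
$$
Here we use the Lipschitz bound when $\varepsilon|z|\le1$ and (17) otherwise. The equation
$$
\partial_tu_\varepsilon=\iint K(x,y)\,e^{(u_\varepsilon(t,x-\varepsilon z)-u_\varepsilon(t,x))/\varepsilon}\,G(y,dz)\,q_\varepsilon(dy)-r_\varepsilon\tag{19}
$$
then bounds $\partial_tu_\varepsilon$ locally.

### Step 3. The limit equation

The theorems of Arzelà–Ascoli and Prokhorov, followed by disintegration in $t$, give $u$, $q$ and $\nu$. By (17) and Laplace's principle, $\varepsilon\ln\rho_\varepsilon\to w=\max_xu$ locally uniformly. The function $w$ is locally Lipschitz and nonpositive. Since $q_\varepsilon\to0$ locally uniformly on $\{u<w\}$, the first inclusion in (3) holds.

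Define $H_\varepsilon$ like $H$, using $q_\varepsilon$ and $\delta_{\rho_\varepsilon}$. The functions $H_\varepsilon$ and $H$ are locally Lipschitz in $(x,p)$, uniformly in $t$ and $\varepsilon$. The function $y\mapsto K(x,y)\int e^{-p\cdot z}G(y,dz)$ is bounded and continuous, so $H_\varepsilon(\cdot,x,p)\rightharpoonup H(\cdot,x,p)$ weak-$*$.

Take $\varphi,b,t_0,x_0,p_0,g$ as in the definition of subsolution. After adding $|x-x_0|^2$ to $\varphi$, the point $x_0$ is the only maximiser of $(u-\varphi)(t_0,\cdot)$ on a small closed ball $\mathcal B$ centred at $x_0$. Let
$$M_\varepsilon(t)=\max_{\mathcal B}(u_\varepsilon-\varphi)(t,\cdot),\qquad M(t)=\max_{\mathcal B}(u-\varphi)(t,\cdot).$$
Below, $o(1)$ tends to zero uniformly for $t\in[t_0-h,t_0]$, as $\varepsilon\to0$ and then $h\to0$.

Any maximiser $x$ for $M_\varepsilon(t)$ satisfies $x=x_0+o(1)$. Wherever the Lipschitz function $M_\varepsilon$ is differentiable, $M_\varepsilon'(t)=\partial_t(u_\varepsilon-\varphi)(t,x)$. For fixed $Z$ and $|z|\le Z$, the exponent in (19) at this point is at most
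$$\frac{\varphi(t,x-\varepsilon z)-\varphi(t,x)}\varepsilon=-p_0\cdot z+o(1).$$
By (18) and the exponential moments of $G$, the region $|z|>Z$ contributes at most $Ce^{-Z}$, both to (19) and to $H_\varepsilon(t,x_0,p_0)$. Since $Z$ is arbitrary,
$$
M_\varepsilon'(t)\le H_\varepsilon(t,x_0,p_0)-\partial_t\varphi(t_0,x_0)+o(1).
$$
Integrate, let $\varepsilon\to0$, and use the local maximum property:
$$
\int_{t_0-h}^{t_0}b\,dt\le M(t_0)-M(t_0-h)\le\int_{t_0-h}^{t_0}H(t,x_0,p_0)\,dt-h\,\partial_t\varphi(t_0,x_0)+o(h).
$$
Dividing by $h$ and letting $h\to0$ gives $\partial_t\varphi(t_0,x_0)\le g(t_0,x_0,p_0)$.

For the supersolution property, subtract $|x-x_0|^2$ from $\varphi$, use minima, and reverse the inequalities. The tail estimate is unchanged.

### Step 4. The second inclusion in (3)

Almost every $t_0>0$ is a differentiability point of $w$ and a Lebesgue point of $H(\cdot,x,0)$ for all $x$. Indeed, it suffices to consider rational $x$, because $H(t,\cdot,0)$ is $2L$-Lipschitz. Fix such a $t_0$, a point $x_0$ with $u(t_0,x_0)=w(t_0)$, and $\eta\in(0,1)$. Put
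$$\psi=e^{-\eta|x-x_0|/\varepsilon},\qquad I_\varepsilon(t)=\int\psi\,n_\varepsilon\,dx,\qquad\pi_\varepsilon=\psi n_\varepsilon/I_\varepsilon.$$
Since $|\psi(x+\varepsilon z)/\psi(x)-1|\le\eta e^{|z|}$, equation (1) gives
$$
\frac d{dt}\,\varepsilon\ln I_\varepsilon=H_\varepsilon(t,x_0,0)+O\big(\eta+\varepsilon+\langle|x-x_0|,\pi_\varepsilon\rangle\big).
$$
By Laplace's principle, $\varepsilon\ln I_\varepsilon(t)\to w_\eta(t):=\max_x\big(u(t,x)-\eta|x-x_0|\big)$.

For $t$ near $t_0$ and $|x-x_0|\ge\eta$, we have $u(t,x)-\eta|x-x_0|\le u(t,x_0)-\eta^2/2$. With (17), this gives $\langle|x-x_0|,\pi_\varepsilon\rangle\le2\eta$ for small $\varepsilon$, uniformly for $t$ near $t_0$. Consequently,
$$
\Big|w_\eta(t)-w_\eta(t_0)-\int_{t_0}^tH(s,x_0,0)\,ds\Big|\le C\eta|t-t_0|.
$$
Now $w_\eta\le w$, with equality at $t_0$. Letting $t\to t_0$ from both sides gives $|w'(t_0)-H(t_0,x_0,0)|\le C\eta$. Let $\eta\to0$. This proves Theorem B. ∎

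### Proof of Corollary C

By (17), Theorem A applies. Hence $\rho_\varepsilon\to\rho$ strongly along a subsequence, $\nu_t=\delta_{\rho(t)}$, and $\rho_\varepsilon q_\varepsilon\rightharpoonup\rho q$. Theorem B then gives (4). We have $\rho=0$ a.e. on $\{w<0\}$ and $w'=0$ a.e. on $\{w=0\}$, so (3) gives (5).

In the Gaussian case, $Kq(t)$ is analytic, positive, and tends to zero at infinity. Under either assumption on $R_0$, the function $H(t,\cdot,0)$ is therefore analytic and nonconstant. Each of its level sets meets the compact set $\{u(t,\cdot)=w(t)\}$ in finitely many points. Now apply (3). ∎

## 4. Proof of Theorem D

In each example $\rho_M$ is taken large enough. Fix a smooth function $s$ with $|s|\le1$ and $s(x)=\operatorname{sign}x$ for $|x|\ge1$.

### (a) Failure of the BV bound

We construct infinitely many selective sweeps, the $N$-th of which changes $\rho$ by about $1/N$.

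Let $\beta(x)=\cos x-\frac12$. Let $\chi$ be smooth and even, with $|\chi|\le1$, $\chi=1$ on $[0,\pi/2]$, and $\chi=-1$ on $[3\pi/2,\infty)$. Set
$$R_0=46+\beta/2+30\chi\beta.$$
Then $0<R_0<92<\inf K$, so there is no extinction.

For $j\ge3$, let $S_j$ be the set of $x$ such that
$$\frac1j\le(-1)^j\beta(x)\le\frac1{j-1/2},$$
with $|x|\le\pi/2$ if $j$ is even, and $3\pi/2\le|x|\le2\pi$ if $j$ is odd. These sets are symmetric, disjoint, and have nonempty interior. On each of them $\chi\beta=|\beta|$.

First take $G=\delta_0$ and $\varepsilon=1$, and call time $\tau$. Even data supported in $\bigcup S_j$ remain so. With $\bar\beta=\langle\beta,q\rangle$, the fitness on these sets is
$$
F:=Kq-R_0=c_1+\bar\beta/2+\beta\bar\beta-30|\beta|,\qquad c_1=54.25.
$$

Suppose that the datum is supported in $S_3\cup\dots\cup S_N$ and gives each of these sets positive mass. We show by induction on $j<N$ that $q(\tau,S_j)\to0$ as $\tau\to\infty$. If this holds for all smaller indices, then $|\bar\beta|\le2/j$ for large $\tau$. For $x\in S_j$ and $x'\in S_{j+1}$, we then have
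$$
F(x')-F(x)\ge30\Big(\frac1j-\frac1{j+1/2}\Big)-\frac4j\cdot\frac2j\ge\frac2{j^2}.
$$
So $q(\tau,S_j)/q(\tau,S_{j+1})\to0$, which completes the induction.

Thus $q(\tau,S_N)\to1$. We have $\dot\rho=\rho(\Lambda-\rho)$ with $\Lambda=c_1+\bar\beta/2+\bar\beta^2-30\langle|\beta|,q\rangle$. Hence, for all large $\tau$ and an absolute constant $C_*$,
$$
|\rho(\tau)-a_N|\le\frac{C_*}{N^2},\qquad a_N:=c_1+\frac{(-1)^N/2-30}N.\tag{20}
$$

Choose nonzero smooth even functions $\zeta_j\ge0$ supported in $S_j$. Let $\rho^{(N)}$ be the total mass of the solution with datum $\sum_{j=3}^N\eta_j\zeta_j$. Start with $\eta_3=1$ and $\tau_2=2$. Given $\eta_3,\dots,\eta_N$, choose $\tau_N\ge\tau_{N-1}+1$ at which $\rho^{(N)}$ satisfies (20). By continuous dependence in $L^1$, choose $\eta_{N+1}>0$ so small that
$$\|\eta_{N+1}\zeta_{N+1}\|_{C^N}\le2^{-N},\qquad\sup_{[0,\tau_N]}|\rho^{(N+1)}-\rho^{(N)}|\le2^{-N}.$$
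Then $n^0=\sum_j\eta_j\zeta_j$ belongs to $C_c^\infty$, and its solution $n$ satisfies $\rho(\tau_N)=a_N+O(N^{-2})$. Since $|a_{N+1}-a_N|=1/N+O(N^{-2})$,
$$
\sum_N|\rho(\tau_{N+1})-\rho(\tau_N)|=\infty.\tag{21}
$$

Now solve (1) with datum $n^0$ and the given law $G$. By continuity of translations in $L^1$ and Gronwall's lemma, $n_\varepsilon(\varepsilon\tau)\to n(\tau)$ in $L^1$, locally uniformly in $\tau$. So $\liminf_\varepsilon\int_0^T|\dot\rho_\varepsilon|\,dt$ is at least every partial sum of (21), and is therefore infinite.

Finally, choose $h_0\in(0,1]$ that is not a period of $\rho$. The same convergence gives, for small $\varepsilon$ and some $c>0$,
$$\int_0^T|\rho_\varepsilon(t+\varepsilon h_0)-\rho_\varepsilon(t)|^2dt\ge c\varepsilon.$$
This excludes a uniform $o(h)$ bound.

### (b) Loss of compactness without (D)

Let $B=10+s$. Let $g\in C_c^\infty$ satisfy $0\le g\le5$ and $g(x)=|x|$ for $1\le|x|\le4$. Take $R=R_0+\rho$ and either
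$$K=B(y),\quad R_0=5-g,\qquad\text{or}\qquad K=B(x)+B(y),\quad R_0=5-g+B.$$
In both cases $k_\varepsilon-R_0=5+\langle s,q_\varepsilon\rangle+g$. Since $G=\delta_0$, an exact solution of the equation for $q_\varepsilon$ is
$$
q_\varepsilon(t,x)\propto\mathbf 1_{\{1\le|x|\le4\}}\Big(1+\sin\frac x{\sqrt\varepsilon}\Big)\exp\Big(-\frac{(|x|-2-t)^2}{2\varepsilon}\Big).
$$
Take $\rho_\varepsilon(0)=7$. Gaussian integration gives $\Lambda_\varepsilon=\tilde\Lambda_\varepsilon+o(1)$ uniformly on $[0,1]$, where
$$
\tilde\Lambda_\varepsilon(t)=7+t+e^{-1/2}\sin\frac{2+t}{\sqrt\varepsilon}.
$$
Since $\varepsilon\dot\rho_\varepsilon=\rho_\varepsilon(\Lambda_\varepsilon-\rho_\varepsilon)$, the function $Y=1/\rho_\varepsilon-1/\tilde\Lambda_\varepsilon$ satisfies $\varepsilon\dot Y=-\Lambda_\varepsilon Y+o(1)$, with $\Lambda_\varepsilon\ge5$. Hence $\rho_\varepsilon-\tilde\Lambda_\varepsilon\to0$ in $L^1(0,1)$. No subsequence of $\tilde\Lambda_\varepsilon$ converges in $L^1(0,1)$, which proves (b).

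### A reduction to two types

Suppose that $K(x,y)=K_{ij}$ and $R(x,\rho)=R_i(\rho)$ whenever $|x|,|y|\ge1$, where $i,j\in\{+,-\}$ are the signs of $x,y$. Let $m=(m_+,m_-)$ be a positive solution, with $m_++m_-\le\rho_M$, of
$$
m_i'=m_i\Big(\sum_jK_{ij}\frac{m_j}{m_++m_-}-R_i(m_++m_-)\Big).\tag{22}
$$
Take the data
$$n_\varepsilon(0,x)=\frac1{2\varepsilon}\sum_\pm m_\pm(0)\,e^{-|x\mp\ell|/\varepsilon}.$$
They satisfy (W), and $u_\varepsilon(0,x)\to-\big||x|-\ell\big|$ uniformly.

**Lemma 2.** Given $T$, if $\ell$ is large enough, the masses $m_\pm^\varepsilon(t)=\int_{\pm x>0}n_\varepsilon\,dx$ satisfy $|m^\varepsilon(t)-m(t/\varepsilon)|\le Ce^{-1/\varepsilon}$ on $[0,T]$.

*Proof.* The constants here do not depend on $\ell\ge4$. Since $n_\varepsilon(0,x-\varepsilon z)\le e^{|z|}n_\varepsilon(0,x)$, comparison gives $n_\varepsilon(t)\le e^{Ct/\varepsilon}n_\varepsilon(0)$. The mass in $\{|x|\le\ell/2\}$ is therefore at most $Ce^{(CT-\ell/2)/\varepsilon}$. Also $G(\{\varepsilon|z|\ge\ell/4\})\le\Gamma(1)e^{-\ell/(4\varepsilon)}$.

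If $|x|>\ell/2$ and $\varepsilon|z|<\ell/4$, then $x+\varepsilon z$ has the sign of $x$ and modulus at least $1$. Integrating (1) over each half-line thus shows that $\tau\mapsto m^\varepsilon(\varepsilon\tau)$ solves (22) up to an error $Ce^{(CT-\ell/4)/\varepsilon}$.

The vector field in (22) is Lipschitz on $\{m_\pm\ge0,\ 0<m_++m_-\le\rho_M\}$. Gronwall's lemma on $[0,T/\varepsilon]$ bounds the difference by $Ce^{(C'T-\ell/4)/\varepsilon}$. Take $\ell\ge4(C'T+1)$. ∎

### (c) Loss of compactness without (S)

Let $K=(2+s(x))(2+s(y))$, which satisfies (D). Let $R=\frac{1+s}2R_++\frac{1-s}2R_-$, where
$$
R_+(\rho)=6+(\mu+\tfrac34)(\rho-1),\qquad R_-(\rho)=2+(\mu-\tfrac34)(\rho-1).
$$
For $\mu$ near $1$, both functions are positive and increasing on $[0,\infty)$. In the variables $\rho=m_++m_-$ and $p=m_+/\rho$, system (22) reads
$$
p'=p(1-p)\big(2+4p-R_++R_-\big),\qquad\rho'=\rho\big((1+2p)^2-pR_+-(1-p)R_-\big).
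$$
The point $(p,\rho)=(\frac12,1)$ is an equilibrium, with Jacobian
$$
\begin{pmatrix}1&-3/8\\4&-\mu\end{pmatrix}.
$$
The trace is $1-\mu$ and the determinant is $\frac32-\mu$. So a pair of nonreal eigenvalues crosses the imaginary axis transversally at $\mu=1$.

Under this condition, Hopf's theorem [MM] gives a nonconstant periodic orbit near the equilibrium for some $\mu$ arbitrarily close to, or equal to, $1$. Its component $\rho_*$ is nonconstant, since otherwise $p$ would be a nonconstant periodic solution of an autonomous scalar equation. Lemma 2 now proves (c).

### (d) Non-uniqueness

Let $K=3+s(x)s(y)$ and $R=\rho$. System (22) becomes
$$
p'=2p(1-p)(2p-1),\qquad\rho'=\rho\big(3+(2p-1)^2-\rho\big).
$$
The datum $m(0)=(\frac32,\frac32)$ is an equilibrium. For $m(0)=(2,1)$, we have $\rho\to4$ and $m_-\to0$ exponentially.

Apply Lemma 2 to both data with the same $\ell$. The two families have the same initial mass and the same limit $u(0,\cdot)$. By Corollary C, each has a subsequential limit solving (4)–(5). For $0<t\le T$, the first has $\rho(t)=3$, and $u(t,\cdot)$ vanishes at some negative trait. The second has $\rho(t)=4$ and $u(t,x)<0$ for all $x<0$. ∎

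## References

* [PST] B. Perthame, M. Strugarek, C. Taing, *Selection-mutation dynamics with asymmetrical reproduction kernels*, arXiv:2111.06648.
* [B] G. Barles, *A new stability result for viscosity solutions of nonlinear parabolic equations with weak convergence in time*, C. R. Math. 343 (2006).
* [BMP] G. Barles, S. Mirrahimi, B. Perthame, *Concentration in Lotka-Volterra parabolic or integral equations: a general convergence result*, arXiv:0903.4952.
* [CH] N. Champagnat, B. Henry, *A probabilistic approach to Dirac concentration in nonlocal models of adaptation with several resources*, arXiv:1711.10732.
* [CJ] N. Champagnat, P.-E. Jabin, *The evolutionary limit for models of populations interacting competitively with many resources*, arXiv:1006.0803.
* [CL] V. Calvez, K.-Y. Lam, *Uniqueness of the viscosity solution of a constrained Hamilton-Jacobi equation*, arXiv:1809.05317.
* [DJMP] O. Diekmann, P.-E. Jabin, S. Mischler, B. Perthame, *The dynamics of adaptation: an illuminating example and a Hamilton–Jacobi approach*, Theor. Popul. Biol. 67 (2005).
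* [I] H. Ishii, *Hamilton–Jacobi equations with discontinuous Hamiltonians on arbitrary open sets*, Bull. Fac. Sci. Eng. Chuo Univ. 28 (1985).
* [LA] V. Losert, E. Akin, *Dynamics of games and genes: discrete versus continuous time*, J. Math. Biol. 17 (1983).
* [LP] P.-L. Lions, B. Perthame, *Remarks on Hamilton–Jacobi equations with measurable time-dependent Hamiltonians*, Nonlinear Anal. 11 (1987).
* [MM] J. E. Marsden, M. McCracken, *The Hopf Bifurcation and Its Applications*, Springer, 1976.
* [PB] B. Perthame, G. Barles, *Dirac concentrations in Lotka-Volterra parabolic PDEs*, arXiv:0708.3720.
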